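\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dmu}{\mathscr{D}_{\mu}}
\newcommand{\Dex}{\mathscr{D}_{\mu,\mathrm{ex}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\symp}{\nabla^\perp}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Gauss lemma and singular sets in two-dimensional hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

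\begin{abstract}
Benn, Heslin, Lichtenfelz and Misio{\l}ek proved that on the flat torus the conjugate vectors of the Euler and generalized surface quasi-geostrophic equations form a Gaussian null set. We give a short proof of their theorem which is valid on every closed oriented surface. It requires no analyticity, Schatten classes or determinants. The Gauss lemma and Kelvin's theorem show that rays from the origin are transverse to the singular set, and the Cameron-Martin theorem then gives the result.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The velocity and pressure of an ideal fluid satisfy the Euler equations
\begin{equation}\label{euler}
\begin{split}
\partial_t u + \nabla_u u &= -\nabla p,\\
\operatorname{div} u &= 0.
\end{split}
\end{equation}
Arnold \cite{arnold} recognized the flows of their solutions as geodesics of the kinetic energy metric on the group of volume-preserving diffeomorphisms. Ebin \& Marsden \cite{EM} showed that, in Sobolev spaces, the map sending an initial velocity to the position of the fluid at time one is smooth. This is the exponential map of the metric. On a surface, lowering the order of the metric leads in the same way to the generalized surface quasi-geostrophic (SQG) equations, cf. \cite{MV, washabaugh}.

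The critical points of the exponential map are called conjugate vectors, and they make up its singular set. They exist already on the flat torus \cite{M96}. For the two-dimensional Euler equations the exponential map is Fredholm of index $0$ \cite{EMP, MP}, and the same is true for the generalized SQG equations short of the standard SQG equation \cite{BHMP}. Consequences of this include a Morse index theorem \cite{MP}, the failure of injectivity near a conjugate vector \cite{M15}, and the fact that an open dense part of the singular set is a hypersurface \cite{L}.

None of these statements determines the measure of the singular set. Benn, Heslin, Lichtenfelz \& Misio{\l}ek \cite[Theorems 5.1 and 5.2]{BHLM} proved that, on the flat torus, it is null for every non-degenerate Gaussian measure. Starting from the smoothness and Fredholm properties above, they split the differential of the exponential map into an invertible part and a remainder, and place the remainder in a Schatten class. They then use the analyticity of the exponential map \cite{shnirelman, vu} (see also \cite{MVY}) and of a regularized determinant \cite{BS} to put the singular set inside the zero set of an analytic function. Such zero sets are null by \cite{BM}.

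In this paper we start from the same two properties and replace all of the subsequent steps by a first-order argument. Differentiating two classical conservation laws, we show that the ray through a conjugate vector moves away from the singular set at a linear rate. It follows that the set splits into countably many pieces, each having uncountably many disjoint translates in a Cameron-Martin direction. Every such piece is null. The proof treats the Euler and generalized SQG equations together. It also applies to all closed oriented surfaces, as was anticipated in \cite{BHLM}. We do not recover the spectral results of that paper, which are of independent interest.

The ideas involved have a long history. Proposition \ref{warner} is a form of the regularity condition (R2) of Warner \cite{warner}, whose methods were brought to two-dimensional hydrodynamics by Lichtenfelz \cite{L}. This is the earlier work closest to our argument. Lemma \ref{null} is a variant of familiar cone criteria for null sets in Banach spaces, cf. \cite[Lemma 7.1]{CdV} and, for Lipschitz hypersurfaces, \cite{zajicek}. We prove both statements in full. Our contribution is the observation that together they control the entire singular set, whatever the multiplicities.

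Section \ref{preliminaries} fixes notation and states the two results that we quote. Section \ref{transversality} establishes the transversality of rays. The main theorem is stated and proved in Section \ref{main section}.

\section{Preliminaries}\label{preliminaries}

\subsection{Exact Volume-Preserving Diffeomorphisms}
Let $M$ be a closed, connected, oriented Riemannian surface with area form $\mu$. We fix $s>3$, so that $H^s \subset C^2$. A vector field is exact if it is the skew-gradient $\symp h$ of a function. The group $\Dex^s$ of exact volume-preserving $H^s$ diffeomorphisms of $M$ is a Hilbert manifold. Its tangent space at the identity $e$ is the separable Hilbert space $\HH$ of exact $H^s$ fields, and its tangent space at $\eta$ is $\{X\circ\eta : X \in \HH\}$. Norms and distances in $\HH$ always refer to $H^s$.

We embed $M$ in some $\R^N$ and regard diffeomorphisms and vector fields as $\R^N$-valued maps. The inclusion of $\Dex^s$ in $H^s(M,\R^N)$ is then smooth and identifies each tangent space with a closed subspace. The Lie bracket and pushforward are
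\[
[X,Y] = DY\cdot X - DX\cdot Y, \qquad \eta_*X = (D\eta\cdot X)\circ\eta^{-1}.
\]
Since $\symp$ depends only on $\mu$, for $\eta\in\Dex^s$, $u \in \HH$ and $h\in C^2$ we have
\begin{equation}\label{exact}
\eta_*\symp h = \symp(h\circ\eta^{-1}), \qquad [u,\symp h] = \symp(u\cdot\nabla h).
\end{equation}

Suppose that $\eta\in\Dex^s$ depends smoothly on finitely many real parameters $\sigma_i$. Then $\eta(x)$ is jointly $C^2$ in $(\sigma,x)$, and so is $\eta^{-1}(x)$ by the inverse function theorem. Hence the exact fields $Y_i = \partial_i\eta\circ\eta^{-1}$ and $\eta_*X$, for fixed $X\in\HH$, are jointly $C^1$. Differentiating $\partial_j\eta = Y_j\circ\eta$ and $D\eta\cdot X = (\eta_*X)\circ\eta$ in $\sigma_i$ and using the equality of mixed partial derivatives, we obtain
\begin{align}
\partial_iY_j + [Y_i,Y_j] &= \partial_jY_i, \label{mixed}\\
\partial_i(\eta_*X) + [Y_i,\eta_*X] &= 0. \label{push}
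\end{align}

\subsection{The Metrics and their Geodesics}
Fix $-\frac12<r\leq0$ and let $\Delta$ be the non-negative Hodge Laplacian. The formula
\begin{equation}\label{metric}
\ip{X,Y} = \ip{\Delta^rX,Y}_{L^2}
\end{equation}
defines an inner product on the space of exact $L^2$ fields. It is continuous in the $L^2$ norm, because $r\leq0$ and the spectrum of $\Delta$ on this space is bounded away from zero. In particular, the product rule applies to \eqref{metric} along jointly $C^1$ families of exact fields.

Right translation turns \eqref{metric} into the $H^r$ metric on $\Dex^s$. Its geodesics are the curves $\gamma(t)$ whose velocity $u = \dot\gamma\circ\gamma^{-1} = \symp\psi$ solves
\begin{equation}\label{sqg}
\partial_t\theta + u\cdot\nabla\theta = 0, \qquad \theta = \Delta^{1+r}\psi,
\end{equation}
cf. \cite[Section 3.1]{BHMP}. For $r=0$ this is the vorticity form of \eqref{euler}, and for $r<0$ it is the generalized SQG equation. Note that $\ip{u,\symp h} = \int_M\theta h\,d\mu$. Testing \eqref{sqg} against $h$ and using \eqref{exact} therefore gives
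\begin{equation}\label{weak}
\ip{\partial_tu,X} = \ip{u,[u,X]} \quad \text{for every exact $C^1$ field $X$}.
\end{equation}
The choice $X=u$ shows that the energy $\ip{u,u}$ is conserved.

\subsection{The Exponential Map}
Let $\OO\subset\HH$ be the set of initial velocities whose geodesic from $e$ exists up to time one, and write $E=\exp_e$. The geodesic with initial velocity $v\in\OO$ is $\gamma(t)=E(tv)$. The singular set is
\[
\CC = \big\{v\in\OO \,:\, dE(v):\HH\to T_{E(v)}\Dex^s \text{ is not invertible}\big\}.
\]
The following published result is also the point of departure in \cite{BHLM}. For $r=0$ it goes back to \cite{EM, EMP, MP}.

\begin{theorem}[{\cite[Proposition 3.1 and Theorem 3.2]{BHMP}}]\label{fredholm}
For $s>3$ and $-\frac12<r\leq0$ the map $E$ is smooth on the open set $\OO$, and $dE(v):\HH\to T_{E(v)}\Dex^s$ is a Fredholm operator of index $0$ for every $v\in\OO$.
\end{theorem}

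From now on we view $E$ as a smooth map into $H^s(M,\R^N)$, so that $d^2E$ is an ordinary second derivative. Each $dE(v)$ has closed range and finite-dimensional kernel, and $v\in\CC$ exactly when this kernel is non-zero. As invertibility is an open condition, $\CC$ is closed in $\OO$ and hence Borel.

Theorem \ref{fredholm} by itself places no restriction on the measure of $\CC$. Already for smooth maps from $\R$ to $\R$ the critical set can contain an interval.

\subsection{Gaussian Measures}
A Borel probability measure on a real separable Banach space $\mathcal X$ is a non-degenerate Gaussian measure if every non-zero continuous linear functional has a normal distribution with positive variance. Following Phelps \cite{phelps}, a Borel set is Gaussian null if all such measures vanish on it. We need only the Cameron-Martin theorem, in the following form.

\begin{theorem}[{\cite[Theorems 2.4.5 and 3.6.1]{bogachev}}]\label{CM}
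For each non-degenerate Gaussian measure $\nu$ on $\mathcal X$ there is a dense linear subspace $\mathcal X_\nu\subset\mathcal X$ such that $\nu(S+h)=0$ if and only if $\nu(S)=0$, for all $h\in\mathcal X_\nu$ and all Borel sets $S$.
\end{theorem}

\section{Transversality of Rays}\label{transversality}

For $v\in\OO$ and $z\in\HH$ put
\[
\eta = E(v), \qquad U = \big(dE(v)v\big)\circ\eta^{-1}, \qquad Y_z = \big(dE(v)z\big)\circ\eta^{-1}.
\]
Thus $U$ is the velocity of the fluid at time one. We regard $\eta$, $U$ and $Y_z$ as functions of $v$, with $z$ held fixed, and write $\partial_w$ for the derivative with respect to $v$ in the direction $w$. The two identities below are the Gauss lemma and Kelvin's circulation theorem.

\begin{lemma}
For all $v\in\OO$ and $z\in\HH$ we have
\begin{align}
\ip{U,Y_z} &= \ip{v,z}, \label{gauss}\\
\ip{U,\eta_*z} &= \ip{v,z}. \label{kelvin}
\end{align}
\end{lemma}

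\begin{proof}
Consider the geodesics $\gamma = E\big(t(v+\varepsilon z)\big)$ and the fields $u=\partial_t\gamma\circ\gamma^{-1}$ and $Y=\partial_\varepsilon\gamma\circ\gamma^{-1}$. By \eqref{weak}, \eqref{mixed} and conservation of energy, at $\varepsilon=0$ we have
\[
\partial_t\ip{u,Y} = \ip{u,[u,Y]+\partial_tY} = \ip{u,\partial_\varepsilon u} = \tfrac12\partial_\varepsilon\ip{v+\varepsilon z,v+\varepsilon z} = \ip{v,z}.
\]
Since $Y=0$ at $t=0$, integration over $[0,1]$ gives \eqref{gauss}. Similarly, \eqref{weak} and \eqref{push} give
\[
\partial_t\ip{u,\gamma_*z} = \ip{u,[u,\gamma_*z]+\partial_t(\gamma_*z)} = 0,
\]
which proves \eqref{kelvin}.
\end{proof}

\begin{proposition}\label{warner}
Let $v\in\OO$ and let $w$ be a non-zero element of $\ker dE(v)$. Then $d^2E(v)(v,w)$ is not in the range of $dE(v)$.
\end{proposition}

\begin{proof}
At the point $v$ the field $Y_w$ vanishes identically on $M$. Hence, for any $z\in\HH$, the identities \eqref{mixed} and \eqref{push} for the family $E(v+\sigma_1w+\sigma_2z)$ reduce at $\sigma=0$ to
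\begin{equation}\label{reduced}
\partial_wY_z = \partial_zY_w, \qquad \partial_w(\eta_*z)=0.
\end{equation}
Let $Z=\partial_wU$. Differentiating $dE(v)v = U\circ\eta$ in the direction $w$ and using $dE(v)w=0$, we find
\begin{equation}\label{second}
d^2E(v)(v,w) = Z\circ\eta.
\end{equation}

Now differentiate the two instances $\ip{U,Y_z}=\ip{v,z}$ and $\ip{U,Y_w}=\ip{v,w}$ of \eqref{gauss} in the directions $w$ and $z$ respectively. As $Y_w=0$ at $v$, this gives
\[
\ip{Z,Y_z}+\ip{U,\partial_wY_z} = \ip{w,z}, \qquad \ip{U,\partial_zY_w} = \ip{z,w}.
\]
Subtracting and using \eqref{reduced}, we conclude that
\begin{equation}\label{orthogonal}
\ip{Z,Y_z}=0 \quad\text{for all } z\in\HH.
\end{equation}
On the other hand, differentiating \eqref{kelvin} in the direction $w$ gives $\ip{Z,\eta_*z}=\ip{w,z}$, again by \eqref{reduced}. The choice $z=w$ shows that $Z\neq0$.

If $d^2E(v)(v,w)=dE(v)z$ for some $z\in\HH$, then $Z=Y_z$ by \eqref{second}. Thus $\ip{Z,Z}=0$ by \eqref{orthogonal}, a contradiction.
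\end{proof}

\section{The Singular Sets are Gaussian Null}\label{main section}

We can now prove the main theorem. When $M$ is the flat torus, the case $r=0$ is \cite[Theorem 5.1]{BHLM} and the case $r<0$ is \cite[Theorem 5.2]{BHLM}.

\begin{theorem}\label{main}
Let $M$ be a closed, connected, oriented Riemannian surface, let $s>3$ and let $-\frac12<r\leq0$. Then the singular set $\CC$ of the $H^r$ exponential map on $\Dex^s(M)$ is Gaussian null.
\end{theorem}

Since $\CC$ is Borel, the theorem follows at once from the next two lemmas.

\begin{lemma}\label{rate}
For every $v\in\CC$ we have
\[
\liminf_{t\to0^+}\frac{\dist\big((1+t)v,\,\CC\big)}{t}>0.
\]
\end{lemma}

\begin{proof}
Otherwise there are $t_n\to0^+$ and $v_n\in\CC$ with $v_n=v+t_nv+o(t_n)$. Choose unit vectors $w_n\in\ker dE(v_n)$. Expanding $dE$ about $v$ in the operator norm gives
\begin{equation}\label{taylor}
0 = dE(v)w_n + t_n\,d^2E(v)(v,w_n) + o(t_n).
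\end{equation}
In particular $dE(v)w_n\to0$. As $dE(v)$ has closed range, the distance from $w_n$ to $\ker dE(v)$ tends to zero. This kernel is finite-dimensional, so after passing to a subsequence $w_n$ converges to a unit vector $w\in\ker dE(v)$. Dividing \eqref{taylor} by $t_n$, we obtain
\[
d^2E(v)(v,w) = \lim_{n\to\infty}dE(v)\big(-w_n/t_n\big).
\]
The limit lies in the closed range of $dE(v)$, contrary to Proposition \ref{warner}.
\end{proof}

\begin{lemma}\label{null}
Let $A$ be a Borel subset of a real separable Banach space $\mathcal X$ such that
\[
\liminf_{t\to0^+}\frac{\dist\big((1+t)v,\,A\big)}{t}>0 \quad\text{for every } v\in A.
\]
Then $A$ is Gaussian null.
\end{lemma}

\begin{proof}
Let $\nu$ be a non-degenerate Gaussian measure. The set $A$ is the union over $n\geq1$ of
\[
A_n = \big\{v\in A \,:\, \dist\big((1+t)v,A\big)\geq t/n \ \text{ for all } 0<t<1/n\big\}.
\]
Each $A_n$ is closed in $A$, hence Borel. Countably many open balls $B(h,1/n)$ with centres $h\in\mathcal X_\nu$ cover $\mathcal X$. It therefore suffices to show that $S=A_n\cap B(h,1/n)$ is null for each $h \in \mathcal X_\nu$.

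If $v\in S$ and $0<t<1/n$, then
\[
\norm{(v+th)-(1+t)v} = t\norm{h-v}<t/n,
\]
and so $v+th\notin A$. Consequently the translates $S+th$, for $0\leq t<1/n$, are pairwise disjoint. There are uncountably many of them, so one has measure zero. By Theorem \ref{CM} we have $\nu(S)=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
It would not be enough to know that conjugate vectors are isolated on each ray, which is what the Morse index theorem provides. A centred non-degenerate Gaussian measure on $\HH$ admits a sequence of continuous linear functionals $\xi_k$ that are independent standard normal variables. By the law of large numbers, the set where $\frac1n\sum_{k\leq n}\xi_k^2\to1$ has full measure, yet it meets each ray from the origin at most once. The linear rate in Lemma \ref{rate} is what allows us to exchange the radial direction for a nearby Cameron-Martin direction.
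\end{remark}

\begin{remark}
For $r=0$ the argument also proves Gaussian nullity on the full group $\Dmu^s(M)$ of volume-preserving diffeomorphisms, for all $s>2$. Theorem \ref{fredholm} is replaced by the corresponding statements in \cite{EM} and \cite[Theorem 1]{EMP}, and \eqref{weak} holds for all divergence-free $C^1$ fields. The fields $Y_i$ are still jointly $C^1$, so the proofs of \eqref{mixed}, \eqref{gauss}, \eqref{second} and \eqref{orthogonal} are unchanged. The identities \eqref{push} and \eqref{kelvin} served only to show that $Z\neq0$. Here this follows from the smoothness of the geodesic flow on $T\Dmu^s(M)$, cf. \cite{EM}. Indeed, $v\mapsto\big(E(v),dE(v)v\big)$ is the restriction of its time-one map to $T_e\Dmu^s(M)$ and hence an immersion, whose derivative in a direction $w\in\ker dE(v)$ is $(0,Z\circ\eta)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arnold}
V.~Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier (Grenoble) \textbf{16} (1966), 319--361.

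\bibitem{BHMP}
M.~Bauer, P.~Heslin, G.~Misio{\l}ek, and S.~Preston, \emph{Geometric analysis of the generalized surface quasi-geostrophic equations}, Math. Ann. \textbf{390} (2024), no.~3, 4639--4655. Statements are numbered as in arXiv:2312.04697.

\bibitem{BHLM}
J.~Benn, P.~Heslin, L.~Lichtenfelz, and G.~Misio{\l}ek, \emph{Singular sets of Riemannian exponential maps in hydrodynamics}, arXiv preprint, September 2025.

\bibitem{bogachev}
V.~Bogachev, \emph{Gaussian measures}, Mathematical Surveys and Monographs, vol.~62, American Mathematical Society, Providence, RI, 1998.

\bibitem{BM}
V.~Bogachev and I.~Malofeev, \emph{On the distribution of smooth functions on infinite-dimensional spaces with measures}, Dokl. Akad. Nauk \textbf{454} (2014), no.~1, 11--14.

\bibitem{BS}
C.~Boyd and N.~Snigireva, \emph{On the analyticity of the Fredholm determinant}, Monatsh. Math. \textbf{190} (2019), no.~4, 675--687.

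\bibitem{CdV}
Y.~Colin de Verdi\`ere, \emph{Modes and quasi-modes on surfaces: variation on an idea of Andrew Hassell}, arXiv:0902.2095 (2009).

\bibitem{EM}
D.~Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{EMP}
D.~Ebin, G.~Misio{\l}ek, and S.~Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), no.~4, 850--868.

\bibitem{L}
L.~Lichtenfelz, \emph{Normal forms for the $L^2$ Riemannian exponential map on diffeomorphism groups}, Int. Math. Res. Not. IMRN (2018), no.~6, 1730--1753.

\bibitem{M96}
G.~Misio{\l}ek, \emph{Conjugate points in $\mathscr{D}_\mu(T^2)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), no.~3, 977--982.

\bibitem{M15}
G.~Misio{\l}ek, \emph{The exponential map near conjugate points in 2D hydrodynamics}, Arnold Math. J. \textbf{1} (2015), no.~3, 243--251.

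\bibitem{MP}
G.~Misio{\l}ek and S.~Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. \textbf{179} (2010), no.~1, 191--227.

\bibitem{MV}
G.~Misio{\l}ek and X.-T.~Vu, \emph{On continuity properties of solution maps of the generalized SQG family}, Vietnam J. Math. (2023), 1--9.

\bibitem{MVY}
G.~Misio{\l}ek, X.-T.~Vu, and T.~Yoneda, \emph{Regularity of solution maps of the generalized surface quasi-geostrophic equations}, arXiv:2603.12944 (2026).

\bibitem{phelps}
R.~Phelps, \emph{Gaussian null sets and differentiability of Lipschitz map on Banach spaces}, Pacific J. Math. \textbf{77} (1978), no.~2, 523--531.

\bibitem{shnirelman}
A.~Shnirelman, \emph{On the analyticity of particle trajectories in the ideal incompressible fluid}, arXiv preprint (2012).

\bibitem{vu}
X.-T.~Vu, \emph{Regularity of solution maps of the generalized surface quasi-geostrophic equations}, Ph.D. thesis, University of Illinois Chicago, 2025.

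\bibitem{warner}
F.~Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. \textbf{87} (1965), 575--604.

\bibitem{washabaugh}
P.~Washabaugh, \emph{The SQG equation as a geodesic equation}, Arch. Ration. Mech. Anal. \textbf{222} (2016), no.~3, 1269--1284.

\bibitem{zajicek}
L.~Zaj\'{\i}\v{c}ek, \emph{On Lipschitz and d.c. surfaces of finite codimension in a Banach space}, arXiv:math/0701926 (2007).

\end{thebibliography}

\end{document}
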